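# Essential norms on support sets and compact sums of products of dual truncated Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact formula, in terms of support sets, for the essential norm of every operator in the C\*-algebra generated by the Riesz projection and $L^\infty$. This algebra contains all dual truncated Toeplitz operators $D_f$ with bounded symbols and the full Toeplitz algebra of the Hardy space. We then determine explicitly when $\sum_{i=1}^nD_{f_i}D_{g_i}-D_h$ is compact, for every $n$. This extends the commutator and semicommutator theorems of Wang, Zhao and Zheng. It also corrects them: an additional alternative is needed for every nonconstant inner function.

## 1. Introduction

Let $\mathbb T$ be the unit circle with normalized Lebesgue measure, and let $P$ be the projection of $L^2$ onto $H^2$. We identify $f\in L^\infty$ with multiplication by $f$, and write $\|X\|_e$ for the essential norm. For $z\in\mathbb D$ put
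$$k_z(\zeta)=\frac{\sqrt{1-|z|^2}}{1-\bar z\zeta},\qquad \varphi_z(\zeta)=\frac{z-\zeta}{1-\bar z\zeta}.$$

Fix a nonconstant inner function $u$. The projection onto $K_u=H^2\ominus uH^2$ is $R=P-uP\bar u$. Put $Q=I-R$. The *dual truncated Toeplitz operator* [7] with symbol $f\in L^\infty$ is $D_f=QfQ$, acting on $K_u^\perp$ and extended by zero to $L^2$.

Let $\mathfrak M=M(H^\infty)\setminus\mathbb D$ be the maximal ideal space of $H^\infty+C$. Each $m\in\mathfrak M$ has a unique representing measure $\mu_m$ on $M(L^\infty)$. Its closed support $S_m$ is called a *support set*. We call $f$ *analytic on $S$* if $f|_S\in H^\infty|_S$, and *coanalytic on $S$* if $\bar f$ is analytic on $S$. For vectors these terms apply entrywise.

### Previous results

Sang, Qin and Ding [15] determined when two dual truncated Toeplitz operators commute. Wang, Zhao and Zheng [20] state that $[D_f,D_g]$ is compact if and only if one of the following holds on each support set:

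- **(C1)** $f$, $g$, $(u-\lambda)\bar f$ and $(u-\lambda)\bar g$ are analytic for some $\lambda\in\mathbb C$;
- **(C2)** condition (C1) holds for $\bar f,\bar g$;
- **(C3)** a nontrivial linear combination of $f$ and $g$ is constant.

For $D_fD_g-D_{fg}$ their alternatives are:

- **(S1)** $f$, $g$, $(u-\lambda)\bar f$, $(u-\lambda)\bar g$ and $(u-\lambda)\overline{fg}$ are analytic for some $\lambda\in\mathbb C$;
- **(S2)** condition (S1) holds for $\bar f,\bar g$;
- **(S3)** $f$ or $g$ is constant.

These statements are modelled on theorems for Toeplitz operators by Axler–Chang–Sarason [1], Volberg [18] and Gorkin–Zheng [10]. Gu and Zheng [11] treated block Toeplitz operators.

The most general earlier compactness criterion I know is due to Guo and Zheng [12]. A finite sum $T$ of finite products of Toeplitz operators is a compact perturbation of a Toeplitz operator if and only if $\|T-T_{\varphi_z}^*TT_{\varphi_z}\|\to0$ as $|z|\to1$. This is the tool behind [20] and recent work such as [19]. It does not compute essential norms, and it does not cover norm limits of such sums.

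The classical local principles (see [2, 4]) use sets that are in general larger than support sets, and their local objects usually live in quotient algebras. On the Bergman space, Suárez [16] described the essential norm throughout the Toeplitz algebra by limit operators.

### New results

Write $L^2(m)=L^2(\mu_m)$. Let $H^2(m)$ be the closure of $H^\infty$ in it, and let $P_m$ be the projection onto $H^2(m)$. Let $\mathfrak A_0$ be the \*-algebra generated by $P$ and $L^\infty$, and let $\mathfrak A$ be its norm closure.

**Theorem 1.** *For each $m\in\mathfrak M$ there is a unique \*-representation $\pi_m$ of $\mathfrak A$ on $L^2(m)$ with $\pi_m(P)=P_m$ and $\pi_m(f)=f$ for $f\in L^\infty$. For every $X\in\mathfrak A$,*
$$\|X\|_e=\sup_{m\in\mathfrak M}\|\pi_m(X)\|.\tag{1}$$
*The same formula holds for finite matrices over $\mathfrak A$. Moreover:*

(a) *$X$ is compact if and only if $\|X(fk_z)\|\to0$ as $|z|\to1$, for each $f\in L^\infty$.*

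(b) *$X$ is Fredholm if and only if all $\pi_m(X)$ are invertible, with uniformly bounded inverses.*

In particular, (1) applies to products of dual truncated Toeplitz operators of any length, to their sums, and to norm limits of these. Put $R_m=P_m-uP_m\bar u$ and $Q_m=I-R_m$. Since $R_m=0$ when $|u(m)|=1$, we obtain the exact quantitative form of the essential commutation problem:
$$\big\|[D_f,D_g]\big\|_e=\sup_{m\in\mathfrak M,\ |u(m)|<1}\big\|[Q_mfQ_m,\;Q_mgQ_m]\big\|,$$
where an empty supremum is $0$.

For sums of products of two factors, the local equations can be solved explicitly.

**Theorem 2.** *Let $F=(f_1,\dots,f_n)$ be a row and $G=(g_1,\dots,g_n)^T$ a column of $L^\infty$ functions, and let $h\in L^\infty$. Then $\sum_iD_{f_i}D_{g_i}-D_h$ is compact if and only if $h=FG$ and the following holds for each support set $S$ on which $u$ is nonconstant.*

*There are a matrix $W\in GL_n(\mathbb C)$, matching decompositions into possibly empty blocks*
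$$FW=(F_1,F_2,F_3,F_4),\qquad W^{-1}G=(G_1;G_2;G_3;G_4),$$
*and constant square matrices $\Gamma,\Lambda$, such that on $S$:*

(i) *$F_1$ and $G_2$ are constant;*

(ii) *$F_3,G_3$ are analytic, and $F_3(\bar u-\Gamma)$, $(\bar u-\Gamma)G_3$, $F_3(\bar u-\Gamma)G_3$ are coanalytic;*

(iii) *$F_4,G_4$ are coanalytic, and $F_4(u-\Lambda)$, $(u-\Lambda)G_4$, $F_4(u-\Lambda)G_4$ are analytic.*

Applied entry by entry, Theorem 2 also settles the compact commutator and semicommutator problems for matrix symbols on $K_u^\perp\otimes\mathbb C^d$. For scalar symbols it gives the following.

**Corollary 3.**

(a) *$[D_f,D_g]$ is compact if and only if, on each support set, either $u$ is constant or one of* (C1)–(C3) *holds.*

(b) *$D_fD_g-D_{fg}$ is compact if and only if, on each support set, either $u$ is constant or one of* (S1)–(S3) *holds.*

(c) *For every nonconstant inner function $u$, both statements become false if the alternative "$u$ is constant" is omitted.*

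Thus the conditions in [20] are sufficient but not necessary. The simplest example is $u(\zeta)=\zeta$: here $R$ has rank one, so all these commutators have finite rank. The proof of [20, Proposition 3.1] uses that $u$ is nonconstant on $S_m$, which does not follow from its being nonconstant on $\mathbb T$. All references to [20] are to the arXiv version.

The main new step is Proposition 7, which shows that operators in $\mathfrak A$ nearly attain their norms on uniformly flat vectors. Norm localization by partitions of unity is familiar from limit operator theory [14], and partitions of unity with small BMO norm appear in [17]. Ours is built from the maximal function of the vector being tested, using an estimate of Coifman and Rochberg [5]. The proof of Theorem 2 uses the Möbius conjugation of Zheng [21] and linear algebra in the spirit of [3, 11].

## 2. The local representations

Fix $m\in\mathfrak M$ and write $\|\cdot\|_m$ for the norm of $L^2(m)$. Limits as $z\to m$ are taken over $z\in\mathbb D$ in the topology of $M(H^\infty)$. They make sense by the corona theorem, and $|z|\to1$ along them. We use three known facts.

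**(F1)** For $g\in L^\infty$, we have $\int g|k_z|^2\to\int g\,d\mu_m$ as $z\to m$ [9, 13].

**(F2)** Let $H_+$ be the closure in $L^2(m)$ of $\{a\in H^\infty:a(m)=0\}$, and let $H_-$ be its complex conjugate. Then $L^2(m)=H_-\oplus\mathbb C\oplus H_+$ [13].

**(F3)** A function $f\in L^\infty$ is analytic on $S_m$ if and only if $\|(I-P)(fk_z)\|\to0$ as $z\to m$ [10, Lemmas 2.5 and 2.6].

Let $P_-,E,P_+$ be the three projections in (F2), so that $P_m=E+P_+$. Write $v^\pm=P_\pm v$.

**Lemma 4.** *The representation $\pi_m$ exists, and for $X\in\mathfrak A$ and $f\in L^\infty$,*
$$\|\pi_m(X)f\|_m=\lim_{z\to m}\|X(fk_z)\|\le\|X\|_e\|f\|_m.\tag{2}$$
*If a noncommutative polynomial in $P$ and multiplication operators is compact on $L^2$, then it vanishes on $L^2(m)$ both when $P$ is replaced by $P_m$ and when $P$ is replaced by $P_+$.*

*Proof.* For a family $v_z\in L^2$ and $v\in L^2(m)$, write $v_z\rightsquigarrow v$ if for every $\varepsilon>0$ there is $g\in L^\infty$ with
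$$\|v-g\|_m<\varepsilon,\qquad\limsup_{z\to m}\|v_z-gk_z\|<\varepsilon .$$
This relation is linear, it is preserved by multiplication operators, and $fk_z\rightsquigarrow f$. By (F1) it implies convergence of norms, and hence of inner products.

By (F1) and (F2) we may always take $g=a+\bar b$ with $a,b\in H^\infty$ and $b(m)=0$. Then
$$P(gk_z)=\big(a+\overline{b(z)}\big)k_z,\qquad b(z)\to0,\qquad P_mg=a.$$
Hence $v_z\rightsquigarrow v$ implies $Pv_z\rightsquigarrow P_mv$. It also implies
$$\varphi_zP\bar\varphi_z\,v_z=Pv_z-\langle v_z,k_z\rangle k_z\rightsquigarrow P_mv-Ev=P_+v.$$

Take a polynomial expression for $X\in\mathfrak A_0$. Let $X_m$ and $X_m^0$ be the results of replacing $P$ by $P_m$ and by $P_+$, respectively. Since $\varphi_z$ is unitary and commutes with multiplication operators, induction on word length gives
$$X(fk_z)\rightsquigarrow X_mf,\qquad \varphi_zX(\bar\varphi_zfk_z)\rightsquigarrow X_m^0f.$$
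The vectors $fk_z$ and $\bar\varphi_zfk_z$ have $L^2$ norms tending to $\|f\|_m$. They tend weakly to zero, because $\|k_z\|_1\to0$. Therefore $\|X_m\|\le\|X\|_e$ and $\|X_m^0\|\le\|X\|_e$. This proves the last assertion.

It also shows that $X_m$ does not depend on the chosen expression. So $X\mapsto X_m$ is a contractive \*-homomorphism on $\mathfrak A_0$. Both this map and (2) extend to $\mathfrak A$ by continuity. ∎

By (2) and (F3), $f$ is analytic on $S_m$ exactly when $f^-=0$, and coanalytic exactly when $f^+=0$. It is constant on $S_m$ exactly when both vanish. Since $|u|=1$ on $M(L^\infty)$, the function $u$ is constant on $S_m$ exactly when $|u(m)|=1$.

## 3. Localization to flat vectors

An *arc* will mean a nonempty connected open subset of $\mathbb T$, including $\mathbb T$ itself. The constants $C,C_1,C_2,C_3$ are absolute. Put
$$\|\chi\|_*=\sup_{J\text{ arc}}\ \inf_{c\in\mathbb C}\frac1{|J|}\int_J|\chi-c|.$$
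We use the classical estimate $\|[P,\chi]\|\le C\|\chi\|_*$ [6], and the compactness of $[P,\psi]$ for continuous $\psi$.

**Lemma 5.** *Let $X\in\mathfrak A$. Then $[X,\psi]$ is compact for $\psi\in C(\mathbb T)$. For each $\varepsilon>0$ there is $\delta>0$ such that $\|[X,\chi]\|\le\varepsilon$ whenever $\|\chi\|_\infty\le2$ and $\|\chi\|_*\le\delta$.*

*Proof.* For $X_0\in\mathfrak A_0$, the Leibniz rule shows that $[X_0,\psi]$ is compact and that $\|[X_0,\chi]\|\le c(X_0)\|\chi\|_*$. The first assertion passes to norm limits. For the second, choose $X_0$ with $\|X-X_0\|\le\varepsilon/8$. Then $\|[X,\chi]\|\le\varepsilon/2+c(X_0)\delta$. ∎

**Lemma 6.** *Let $\|h\|_2=1$ and $N\ge1$. There are countably many functions $\chi_\alpha\ge0$, arcs $J_\alpha$ and numbers $t_\alpha>0$ such that:*

1. *$\sum_\alpha\chi_\alpha^2=1$ a.e.;*
2. *$\chi_\alpha$ vanishes off $J_\alpha$, and $|\chi_\alpha h|\le e^{2N}t_\alpha$ a.e.;*
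3. *$\sum_\alpha t_\alpha^2|J_\alpha|\le C_1$;*
4. *for all choices $\sigma_\alpha\in\{-1,0,1\}$, the function $\chi=\sum_\alpha\sigma_\alpha\chi_\alpha$ satisfies $\|\chi\|_\infty\le2$ and $\|\chi\|_*\le C_2/N$.*

*Proof.* Let $w(x)=\sup_{J\ni x}|J|^{-1}\int_J|h|$ be the Hardy–Littlewood maximal function of $h$. It is lower semicontinuous and bounded below by $\|h\|_1>0$. Also $|h|\le w$ a.e. and $\|w\|_2\le C$. Put $b=\log w$.

We first recall the Coifman–Rochberg estimate: for each arc $J$,
$$\frac1{|J|}\int_J\big(b-\inf_Jb\big)\le C_3.\tag{3}$$
We need it with the pointwise infimum, so we include the proof.

Fix $x\in J$. Let $3J$ be the concentric arc of triple length, or $\mathbb T$ if $3|J|\ge1$. Let $w_1,w_2$ be the maximal functions of $h1_{3J}$ and $h1_{\mathbb T\setminus3J}$. The weak $(1,1)$ inequality gives
$$\frac1{|J|}\int_Jw_1^{1/2}\le C\Big(\frac1{|J|}\int_{3J}|h|\Big)^{1/2}\le C\big(3w(x)\big)^{1/2}.$$
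If an arc $J'$ meets both $J$ and $\mathbb T\setminus 3J$, then $J\cup J'$ is an arc containing $x$ of length at most $2|J'|$. So $w_2\le2w(x)$ on $J$. As $x$ was arbitrary, the mean of $(w/\inf_Jw)^{1/2}$ over $J$ is bounded by an absolute constant. Jensen's inequality gives (3).

Let $\eta(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\eta(t)=0$ otherwise. For $j\in\mathbb Z$ put $\eta_j(t)=\eta(t/N-j-1)$. Then $\eta_j$ vanishes outside $(jN,(j+2)N)$ and has Lipschitz constant $\pi/(2N)$. At each point at most two of the $\eta_j$ are nonzero, and $\sum_j\eta_j^2=1$.

The sets $O_j=\{b>jN\}$ are open. Our indices are the pairs $\alpha=(j,J_\alpha)$, where $J_\alpha$ is a component of $O_j$. Define
$$\chi_\alpha=(\eta_j\circ b)\,1_{J_\alpha},\qquad t_\alpha=e^{jN},$$
with $\chi_\alpha=0$ on the null set where $b=\infty$.

Property 1 holds because $\eta_j\circ b$ vanishes off $O_j$. Property 2 holds because $|h|\le w<e^{(j+2)N}$ a.e. where $\chi_\alpha\ne0$. Property 3 follows from
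$$\sum_\alpha t_\alpha^2|J_\alpha|=\int\sum_{j:\,jN<b}e^{2jN}\le\frac{\|w\|_2^2}{1-e^{-2}}.$$

For property 4, write $\chi(x)=\sum_js_j(x)\eta_j(b(x))$, where $|s_j|\le1$ and $s_j$ is constant on each component of $O_j$. Clearly $|\chi|\le2$. Fix an arc $J$ and put $\beta=\inf_Jb$. There are two cases for each $j$:

- If $jN<\beta$, then $J\subset O_j$, so $s_j$ has a constant value $c_j$ on $J$.
- If $jN\ge\beta$, then $\eta_j(\beta)=0$.

Put $c=\sum_{jN<\beta}c_j\eta_j(\beta)$. For a.e. $x\in J$ we obtain
$$|\chi(x)-c|\le\sum_j\big|\eta_j(b(x))-\eta_j(\beta)\big|\le\frac{2\pi}N\big(b(x)-\beta\big),$$
since at most four terms are nonzero. Now apply (3). ∎

Call $a\in L^2$ *$M$-flat on an arc $J$* if $\|a\|_2=1$, $a$ vanishes off $J$, and $\|a\|_\infty\le M|J|^{-1/2}$.

**Proposition 7.** *For $X\in\mathfrak A$ and $\varepsilon>0$ there is $M<\infty$ with the following property. For every unit vector $h\in L^2$ there is a vector $a$ that is $M$-flat on some arc, vanishes wherever $h$ does, and satisfies*
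$$\|Xa\|\ge\|Xh\|-\varepsilon.$$

*Proof.* By Lemma 5, choose $N\ge1$ so that $\|[X,\chi]\|\le\varepsilon/3$ whenever $\|\chi\|_\infty\le2$ and $\|\chi\|_*\le C_2/N$. Choose $\tau>0$ with $C_1\tau<1$ and $\|X\|\sqrt{C_1\tau}\le\varepsilon/3$. Set $M=e^{2N}\tau^{-1/2}$. These choices do not depend on $h$.

Apply Lemma 6 and put $h_\alpha=\chi_\alpha h$, so that $\sum\|h_\alpha\|^2=1$. For any finite set of indices, averaging over independent random signs gives
$$\sum_\alpha\|[X,\chi_\alpha]h\|^2=\mathbb E\,\Big\|\Big[X,\sum_\alpha\sigma_\alpha\chi_\alpha\Big]h\Big\|^2\le(\varepsilon/3)^2.$$
The same bound therefore holds for the full sum. By property 1 and Minkowski's inequality,
$$\|Xh\|=\Big(\sum_\alpha\|\chi_\alpha Xh\|^2\Big)^{1/2}\le\Big(\sum_\alpha\|Xh_\alpha\|^2\Big)^{1/2}+\frac\varepsilon3.\tag{4}$$

Call $\alpha$ *good* if $\|h_\alpha\|^2\ge\tau t_\alpha^2|J_\alpha|$. For good $\alpha$, property 2 shows that $a_\alpha=h_\alpha/\|h_\alpha\|$ is $M$-flat on $J_\alpha$. By property 3, the other indices contribute at most $C_1\tau<1$ to $\sum\|h_\alpha\|^2$. So good indices exist, and (4) yields
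$$\|Xh\|\le\sup_{\alpha\text{ good}}\|Xa_\alpha\|+\|X\|\sqrt{C_1\tau}+\frac\varepsilon3\le\sup_{\alpha\text{ good}}\|Xa_\alpha\|+\frac{2\varepsilon}3.$$
Choose a good $\alpha$ that comes within $\varepsilon/3$ of the supremum. ∎

## 4. Proof of Theorem 1

Lemma 4 gives $\|\pi_m(X)\|\le\|X\|_e$. For the reverse inequality in (1), fix $\varepsilon>0$ and take $M$ from Proposition 7.

**Step 1: flat vectors on short arcs.** Given $r>0$, choose finitely many real continuous functions $\psi_i$, each supported in an arc of length at most $r$, with $\sum\psi_i^2=1$. By Lemma 5, $X^*X-\sum\psi_iX^*X\psi_i$ is compact. Hence
$$\|X\|_e^2\le\sup_{\|v\|=1}\sum_i\|X\psi_iv\|^2.$$
Since $\sum\|\psi_iv\|^2=1$, there is a unit vector $h$, supported in an arc of length at most $r$, with $\|Xh\|\ge\|X\|_e-\varepsilon$.

Proposition 7 gives a vector $a$, $M$-flat on an arc $J$, with $\|Xa\|\ge\|X\|_e-2\varepsilon$. Because $a$ vanishes wherever $h$ does, $1=\|a\|^2\le M^2r/|J|$. Thus $|J|\le M^2r$.

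Letting $r\to0$, we obtain vectors $a_n$, $M$-flat on arcs $J_n$ of lengths $\ell_n<1$, such that
$$\ell_n\to0,\qquad\|Xa_n\|\ge\|X\|_e-2\varepsilon.$$

**Step 2: gluing.** Let $\zeta_n$ be the midpoint of $J_n$, and put $z_n=(1-\ell_n)\zeta_n$. For $\zeta\in J_n$ we have $|1-\bar z_n\zeta|\le(1+\pi)\ell_n$, so $|k_{z_n}(\zeta)|\ge\ell_n^{-1/2}/5$. Thus $a_n=q_nk_{z_n}$ with $\|q_n\|_\infty\le5M$.

Let $\omega_n$ be the probability measure with density $|k_{z_n}|^2$. Let $J_n'$ be the arc with midpoint $\zeta_n$ and length $\sqrt{\ell_n}$. Then $\omega_n(J_n')\to1$ and $|J_n'|\to0$. Each $\omega_n$ is absolutely continuous, so after passing to a subsequence we may assume that $\omega_n(J_k')\le2^{-k}$ whenever $k>n$. The sets
$$U_n=J_n'\setminus\bigcup_{k>n}J_k'$$
are then disjoint, and $\omega_n(U_n)\to1$. Hence $q=\sum_nq_n1_{U_n}$ lies in $L^\infty$, and
$$\|qk_{z_n}-a_n\|\le10M\,\omega_n(\mathbb T\setminus U_n)^{1/2}\to0.$$

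Let $m$ be a cluster point of $(z_n)$ in $M(H^\infty)$. Then $m\in\mathfrak M$. By (F1) and (2),
$$\|q\|_m=1,\qquad\|\pi_m(X)q\|_m\ge\|X\|_e-2\varepsilon.$$
This proves (1).

**Step 3: the remaining assertions.** In (a), necessity holds because $fk_z\to0$ weakly. Sufficiency follows from (2) and (1).

The algebra $\mathfrak A$ contains the matrix units $\zeta^j(P-\zeta P\bar\zeta)\zeta^{-k}$, and hence the ideal $\mathcal K$ of compact operators. By (1), the map $X+\mathcal K\mapsto(\pi_m(X))_m$ is an injective unital \*-homomorphism from $\mathfrak A/\mathcal K$ into the C\*-algebra of bounded families of operators on the spaces $L^2(m)$. Such a map is completely isometric and preserves spectra. Also, spectra in $\mathfrak A/\mathcal K$ agree with spectra in the Calkin algebra. This gives the matrix version and (b). ∎

## 5. Proof of Theorem 2

For an operator $T$, write $FTG=\sum_if_iTg_i$. Then
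$$\sum_iD_{f_i}D_{g_i}-D_h=D_{FG-h}-Y,\qquad\text{where }Y=QFRGQ.$$
If $u$ is constant on $S_m$, then $R_m=0$ and $\pi_m(Y)=0$. In particular, for $m\in M(L^\infty)\subset\mathfrak M$, where $\mu_m$ is a point mass, $\pi_m$ sends the left side to the scalar $(FG-h)(m)$. So compactness forces $h=FG$.

It remains to decide when $Y$ is compact. Fix $m$ with $|u(m)|<1$. All computations below take place on $L^2(m)$, where $Q_m=P_-+uP_m\bar u$.

**Lemma 8.** *Suppose that $F,G$ are coanalytic on $S_m$, and that $F(u-\Lambda)$ and $(u-\Lambda)G$ are analytic there. Then*
$$Q_mFR_mGQ_m=P_-\,F(u-\Lambda)G\,P_m\bar u.$$

*Proof.* Each $g_i$ preserves $H_-$, and each $\bar f_i$ preserves $uH^2(m)$. Both spaces lie in $\ker R_m$. Hence $R_mg_iQ_m=R_mg_iuP_m\bar u$ and $Q_mf_iR_m=P_-f_iR_m$. The left side therefore equals
$$P_-\big(FP_muG-uFP_mG\big)P_m\bar u=P_-\big(FP_m(u-\Lambda)G-F(u-\Lambda)P_mG\big)P_m\bar u.$$
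By hypothesis, $P_m(u-\Lambda)GP_m=(u-\Lambda)GP_m$ and $P_-F(u-\Lambda)P_m=0$. ∎

Suppose we have a decomposition satisfying (i)–(iii), except possibly for the conditions on the two scalar functions
$$\psi_3=F_3(\bar u-\Gamma)G_3,\qquad\psi_4=F_4(u-\Lambda)G_4.$$
The change of basis $W$ does not change $Y$. Blocks 1 and 2 contribute nothing to $\pi_m(Y)$, since $Q_mR_m=R_mQ_m=0$. Apply Lemma 8 to $(F_4,G_4,\Lambda)$. Apply it also to $(G_3^*,F_3^*,\Gamma^*)$ and take adjoints. This gives
$$\pi_m(Y)=uP_m\psi_3P_-+P_-\psi_4P_m\bar u.\tag{5}$$

### Sufficiency

If $\psi_3$ is coanalytic and $\psi_4$ is analytic, both terms in (5) vanish. Thus $\pi_m(Y)=0$ for every $m\in\mathfrak M$, and $Y$ is compact by Theorem 1.

### Necessity

Assume that $Y$ is compact. For $x,y\in L^2(m)$, let $x\otimes y$ be the operator $v\mapsto x\int yv\,d\mu_m$. This notation is *bilinear*. It satisfies
$$f(x\otimes y)g=fx\otimes gy,\qquad P_\pm(x\otimes y)=x^\pm\otimes y,\qquad(x\otimes y)P_\pm=x\otimes y^\mp.$$
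For a row and a column, put $F\otimes G=\sum_if_i\otimes g_i$.

**Step 1: four finite-rank identities.** Let $R^0=P_+-uP_+\bar u$ and $Q^0=I-R^0$. By Lemma 4,
$$Q_mFR_mGQ_m=0,\qquad Q^0FR^0GQ^0=0.$$
The ranges of the projections $Q_m$ and $Q^0$ both contain $H_-\oplus uH_+$. So the compression to this subspace of
$$\Delta=F(R_m-R^0)G=F\otimes G-uF\otimes\bar uG$$
is zero.

Put $A=P_-u$ and $B=P_+\bar u$. Then $A=AP_-$ and $B=BP_+$. The equations $P_-\Delta P_-=0$ and $P_+\bar u\Delta uP_+=0$ read
$$F^-\otimes G^+=AF^-\otimes BG^+,\qquad F^+\otimes G^-=BF^+\otimes AG^-.\tag{6}$$
The equations $P_-\Delta uP_+=0$ and $P_+\bar u\Delta P_-=0$ read
$$AF^-\otimes G^-=F^-\otimes AG^-,\qquad BF^+\otimes G^+=F^+\otimes BG^+.\tag{7}$$

For $k\ge l\ge0$ we have $\langle u^k,u^l\rangle=u(m)^{k-l}$. Since $|u(m)|<1$, it follows that $u^k\to0$ weakly in $L^2(m)$. As $|u^k|=1$, the corresponding multiplication operators tend weakly to zero. So do $A^k=P_-u^k$ and $B^k=P_+\bar u^k$. Iterating (6) and letting $k\to\infty$ gives
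$$F^-\otimes G^+=0,\qquad F^+\otimes G^-=0.\tag{8}$$

**Step 2: removing constants.** Change basis so that $F=(F_1,F'')$, where $F_1$ is constant on $S_m$ and the entries of $F''$ are linearly independent modulo constants on $S_m$. Write $G=(G_1;G'')$ accordingly.

Next change basis within the second block so that $G''=(G_2;G')$, with $G_2$ constant and the entries of $G'$ independent modulo constants. Write $F''=(F_2,F')$ accordingly. The entries of $F'$ are still independent modulo constants.

Blocks 1 and 2 contribute nothing to (7) or (8). So these identities hold for $F',G'$. Let $r$ be their common length.

**Step 3: the analytic and coanalytic blocks.** Put
$$N_+=\{x\in\mathbb C^r:(F')^-x=0\},\qquad N_-=\{x\in\mathbb C^r:(F')^+x=0\}.$$
The independence of the entries of $F'$ gives $N_+\cap N_-=\{0\}$.

For $v\in L^2(m)$, define $\gamma^\pm(v)=\int(G')^\pm v\,d\mu_m\in\mathbb C^r$. By (8), $\gamma^\pm(v)\in N_\pm$. The entries of $(G')^++(G')^-$ are linearly independent, so $\gamma^++\gamma^-$ maps onto $\mathbb C^r$. Hence $\mathbb C^r=N_+\oplus N_-$.

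In a basis adapted to this decomposition, write $F'=(F_3,F_4)$ and $G'=(G_3;G_4)$. The definition of $N_\pm$ gives $F_3^-=0$ and $F_4^+=0$. The inclusions $\gamma^\pm(v)\in N_\pm$ give $G_4^+=0$ and $G_3^-=0$. Thus block 3 is analytic and block 4 is coanalytic.

**Step 4: the matrices $\Lambda$ and $\Gamma$.** The first identity in (7) is now
$$AF_4^-\otimes G_4^-=F_4^-\otimes AG_4^-.$$
The entries of $F_4^-$ are linearly independent, and so are those of $G_4^-$. Evaluate both sides at vectors $v_j$ for which $\int G_4^-v_j\,d\mu_m$ is the $j$th standard basis vector. This gives $AF_4^-=F_4^-\Lambda$ for a constant matrix $\Lambda$.

Substituting back gives $F_4^-\otimes(\Lambda G_4^--AG_4^-)=0$, so $AG_4^-=\Lambda G_4^-$. These two equations say that $F_4(u-\Lambda)$ and $(u-\Lambda)G_4$ are analytic.

In the same way, the second identity in (7) gives $BF_3^+=F_3^+\Gamma$ and $BG_3^+=\Gamma G_3^+$ for a constant matrix $\Gamma$. Thus $F_3(\bar u-\Gamma)$ and $(\bar u-\Gamma)G_3$ are coanalytic.

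**Step 5: the scalar conditions.** Formula (5) now applies, and $\pi_m(Y)=0$. Applying (5) and its adjoint to the vector $u$ gives $P_-\psi_4=0$ and $P_-\bar\psi_3=0$. So $\psi_4$ is analytic and $\psi_3$ is coanalytic. ∎

## 6. Proof of Corollary 3

**(a)** Take
$$F=(f,g),\qquad G=(g,-f)^T=\Omega F^T,\qquad\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Then $FG=0$ and $\sum D_{f_i}D_{g_i}=[D_f,D_g]$. If $FW=(f',g')$, then
$$W^{-1}G=(\det W)^{-1}(g',-f')^T.\tag{9}$$
We show that, on a given support set, a decomposition as in Theorem 2 exists exactly when one of (C1)–(C3) holds.

Under (C1), use only block 3, with $\Gamma=\bar\lambda I$. Under (C2), use only block 4, with $\Lambda=\lambda I$. In both cases the scalar condition is automatic, since $FG=0$. Under (C3), choose $W$ so that $f'$ is constant, and use blocks 1 and 2.

Conversely, suppose that a decomposition exists and (C3) fails. Then $f'$ and $g'$ are nonconstant, so blocks 1 and 2 are empty by (9). If blocks 3 and 4 were both nonempty, (9) would make $g'$ both analytic and coanalytic, hence constant. So there is a single block. After conjugating $\Gamma$ or $\Lambda$ we may assume $W=I$.

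If it is block 4, then $AF^-=F^-\Lambda$ and $AG^-=\Lambda G^-$. The first equation and $G=\Omega F^T$ give $AG^-=\Omega\Lambda^T\Omega^{-1}G^-$. The entries of $G^-$ are linearly independent, so
$$\Lambda=\Omega\Lambda^T\Omega^{-1}=(\operatorname{tr}\Lambda)I-\Lambda.$$
Thus $\Lambda$ is scalar, and (C2) holds. For block 3, the same argument with $B,F^+,G^+$ shows that $\Gamma$ is scalar, and (C1) holds.

**(b)** This is Theorem 2 with $n=1$.

**(c)** Choose a radius along which $|u|\to1$. On it choose points $z_n$ with
$$1-|z_{n+1}|\le\tfrac12(1-|z_n|),\qquad\sum_n\big(1-|u(z_n)|^2\big)<\infty.$$
This sequence is interpolating. Let $\theta$ be its Blaschke product, and let $R_\theta=P-\theta P\bar\theta$. The kernels $k_{z_n}$ form a Riesz basis of $K_\theta$ (see [8]). Since $\|Rk_{z_n}\|^2=1-|u(z_n)|^2$, the operator $RR_\theta$ is Hilbert–Schmidt.

We have $\theta uH^2\subset uH^2$ and $P\theta(I-P)=R_\theta\theta(I-P)$. Hence
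$$R\theta Q=R\theta(I-P)=RR_\theta\,\theta(I-P)$$
is Hilbert–Schmidt. Therefore $D_1-D_{\bar\theta}D_\theta=(R\theta Q)^*(R\theta Q)$ is trace class.

The conjugation $v\mapsto u\bar\zeta\bar v$ commutes with $Q$ and interchanges multiplication by $\theta$ and by $\bar\theta$. So $D_1-D_\theta D_{\bar\theta}$ is also trace class. For $f=\theta$ and $g=\bar\theta$, both the commutator and the semicommutator are thus compact.

Now let $m$ be a cluster point of $(z_n)$. Then $\theta(m)=0$, so $\theta\in H_+$ and $\bar\theta\in H_-$ are unit vectors in $L^2(m)$. Hence $\bar\theta$ is not analytic on $S_m$, and $1,\theta,\bar\theta$ are linearly independent there. All of (C1)–(C3) and (S1)–(S3) fail on $S_m$. ∎
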